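\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ini}{\mathrm{in}}
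\newcommand{\la}{\lambda}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMath\operatorname{tr}{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{Brascamp--Lieb inequalities for multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents for which the multiplicity of a sum of ideals, pulled back along submersions of a smooth complex germ, is bounded by the product of powers of their multiplicities. The answer is the Brascamp--Lieb condition on the differentials of the submersions. We obtain the corresponding sharp inequalities for filtrations and for volumes of valuations. When the differentials form a stable configuration, we also describe the case of equality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{center}
\emph{In what follows, $R=\bC[[x_1,\dots,x_n]]$ with $n\ge 1$, $\fm$ is its maximal ideal, and $V=\fm/\fm^2$.}
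\end{center}
\medskip

Many inequalities between volumes have counterparts for the Hilbert--Samuel multiplicity. The best known are the Minkowski and Alexandrov--Fenchel type inequalities of \cite{Tei78,RS78,KK14}, which compare ideals of one ring. A second family of inequalities, beginning with that of Loomis and Whitney \cite{LW49} and culminating in that of Brascamp and Lieb \cite{BL76}, bounds the volume of a set by the volumes of its projections. The purpose of this article is to find the counterpart of this second family.

A \emph{smooth subring} of $R$ is a subring $\bC[[y_1,\dots,y_r]]$, where $r\geq 1$ and $y_1,\dots,y_r$ is part of a regular system of parameters. Geometrically, it is a submersion of formal germs. We fix smooth subrings $(R_j,\fm_j)$ of dimension $n_j$ and real numbers $p_j>0$, for $1\le j\le s$, and we write $V_j=\fm_j/\fm_j^2\subset V$. There are three levels of generality to keep in mind:
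\begin{enumerate}
\item Each $R_j$ is generated by some of the $x_i$. This is the setting of Loomis and Whitney.
\item Each $R_j$ is generated by linear forms. This is the setting of Brascamp and Lieb.
\item The $R_j$ are arbitrary, so that they need not be simultaneously linearizable.
\end{enumerate}

The problem we consider is the following. For which exponents $p_j$ does the inequality
\begin{equation}\label{eq:ideals}
\e\Big(\sum_j \fa_jR\Big)\le \prod_j \e(\fa_j)^{p_j}
\end{equation}
hold for all $\fm_j$-primary ideals $\fa_j\subset R_j$? Here the left side is $+\infty$ if the sum is not $\fm$-primary. We solve this problem in the generality (3), together with its analogue for filtrations.

\subsection{Multiplicities of ideals}
Our first result reduces \eqref{eq:ideals} to linear algebra.

\begin{theorem}\label{thm:ideals}
The inequality \eqref{eq:ideals} holds for all $\fm_j$-primary ideals $\fa_j\subset R_j$ if and only if
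\begin{equation}\label{eq:BL}\tag{BL}
\dim (V/W)\le \sum_j p_j\dim \big((V_j+W)/W\big)\quad\text{for every subspace } W\subset V.
\end{equation}
\end{theorem}

The constant $1$ in \eqref{eq:ideals} cannot be lowered, as one sees by taking $\fa_j=\fm_j$. The condition \eqref{eq:BL} is the one that governs the discrete Brascamp--Lieb inequalities of \cite{BCCT10,CDKSY}.

\subsubsection{Application to coordinate projections}
The simplest case of Theorem \ref{thm:ideals} is a local form of the inequalities of Loomis--Whitney, Finner \cite{Fin92}, and Bollob\'as--Thomason \cite{BT95}.

\begin{corollary}[Loomis--Whitney inequality]\label{cor:LW}
Suppose $R_j=\bC[[x_i: i\in I_j]]$ and $\sum_{j:\,i\in I_j}p_j\ge 1$ for each $i$. Then \eqref{eq:ideals} holds for all $\fm_j$-primary ideals $\fa_j$.
\end{corollary}

For other data the usual reduction to monomial ideals is not available, because a monomial degeneration of the $V_j$ may destroy \eqref{eq:BL}. See Example \ref{ex:five}.

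\subsection{Multiplicities of filtrations}
Theorem \ref{thm:ideals} is deduced from a statement about $\fm$-filtrations, whose definition is recalled in Section \ref{ss:filt}. We call the datum $(V_j,p_j)$ \emph{semistable} if
\begin{equation}\label{eq:ss}
\sum_j p_jn_j=n\quad\text{and}\quad \sum_j p_j\dim(V_j\cap W)\le\dim W\ \text{ for every subspace } W\subset V.
\end{equation}
Equivalently, \eqref{eq:BL} holds and is an equality for $W=0$. The datum is \emph{stable} if, in addition, the inequality in \eqref{eq:ss} is strict when $0\ne W\ne V$.

\begin{theorem}\label{thm:filt}
If $(V_j,p_j)$ is semistable, then every $\fm$-filtration $\fa_\bullet$ satisfies
\begin{equation}\label{eq:filt}
\e(\fa_\bullet)\le\prod_j\e(\fa_\bullet\cap R_j)^{p_j}.
\end{equation}
\end{theorem}

To prove the theorem, we compare $\fa_\bullet$ with the $\fm$-adic filtration. After a Hermitian metric is chosen, the joint distribution of these two filtrations is realized by a function $h$ on the tangent space, and $\e(\fa_\bullet)=\pi^{-n}\int \exp(-h)$. The main point is that, for a suitable metric, $h$ dominates the $p_j$-weighted sum of the functions attached to the $\fa_\bullet\cap R_j$. The Euclidean Brascamp--Lieb inequality can then be applied.

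\subsubsection{Application to volume}
The volume $\vol(v)$ of a real valuation $v$ centered at $\fm$ is the multiplicity of its filtration by valuation ideals \cite{ELS03}. Valuations already detect the hypothesis of Theorem \ref{thm:filt}.

\begin{corollary}[Volumes of restrictions]\label{cor:val}
The inequality $\vol(v)\le\prod_j\vol(v|_{R_j})^{p_j}$ holds for all real valuations $v$ centered at $\fm$ if and only if $(V_j,p_j)$ is semistable.
\end{corollary}

\subsection{The case of equality}
Rescalings of the $\fm$-adic filtration give equality in \eqref{eq:filt}. For stable data they are the only such filtrations up to saturation, an operation introduced by Blum, Liu, and Qi \cite{BLQ24}.

\begin{theorem}\label{thm:eq}
Assume that $(V_j,p_j)$ is stable and that $n_j<n$ for all $j$. For an $\fm$-filtration $\fa_\bullet$ with $\e(\fa_\bullet)>0$, the following are equivalent:
\begin{enumerate}
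\item Equality holds in \eqref{eq:filt}.
\item For some $c>0$, the saturation of $\fa_\bullet$ is $(\fm^{\lceil\la/c\rceil})_\la$ and the saturation of each $\fa_\bullet\cap R_j$ is $(\fm_j^{\lceil\la/c\rceil})_\la$.
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to earlier work]
The closest algebraic result that we know is global. Huh, Micha{\l}ek, Wang, and Xiao \cite{HMWX} prove an inequality for volume polynomials which contains the Bollob\'as--Thomason inequality. Brascamp--Lieb inequalities are also known for nonlinear maps with an arbitrarily small loss in the constant \cite{BBBCF}, for entropies of bosonic states \cite{DPT23}, and for fractal dimensions \cite{Fra26}. We have not found the problem \eqref{eq:ideals} treated in the literature, and we do not know of a place where its answer was formally conjectured. Our proof is analytic and says nothing in positive characteristic.
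\end{remark}

\medskip
Section \ref{sec:prelim} collects the results that we quote and puts stable data in a normal form. The function $h$ is constructed in Section \ref{sec:contact}. Theorems \ref{thm:filt} and \ref{thm:eq} are proved in Section \ref{sec:proj}. In Section \ref{sec:app}, we derive Theorem \ref{thm:ideals} and the two corollaries.

\section{Preliminaries}\label{sec:prelim}
We write $S=\bigoplus_d S_d=\Sym V$ for the associated graded ring of $R$, and regard it as the ring of polynomial functions on $V^*$.

\subsection{Filtrations}\label{ss:filt}
We use the conventions of \cite{BLQ24}. An \emph{$\fm$-filtration} is a decreasing, left continuous family $(\fa_\la)_{\la>0}$ of $\fm$-primary ideals with $\fa_\la\fa_{\la'}\subset\fa_{\la+\la'}$. We put $\fa_0=R$. Its \emph{multiplicity} is
\[
\e(\fa_\bullet)=\lim_{\la\to\infty} n!\,\la^{-n}\,\ell(R/\fa_\la),
\]
and the limit exists by \cite{LM09,Cut14}. For an $\fm$-primary ideal $\fa$, we write $\fa^\bullet=(\fa^{\lceil\la\rceil})_\la$, so that $\e(\fa^\bullet)=\e(\fa)$.

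The \emph{saturation} of $\fa_\bullet$ consists of the ideals of those $f\in\fm$ which satisfy $v(f)\ge\la\lim_k v(\fa_k)/k$ for all divisorial valuations $v$ centered at $\fm$. We need the following facts from \cite[Theorem 1.4 and Section 3]{BLQ24}. The first goes back to \cite{Mus02}.

\begin{theorem}\label{thm:BLQ}
\begin{enumerate}
\item If $\e(\fa_\bullet)>0$, then $\fa_\bullet$ is linearly bounded, that is, there is $C>0$ with $\fa_\la\subset\fm^{\lceil\la/C\rceil}$ for all $\la$.
\item Saturation preserves the multiplicity, and $(\fm^{\lceil\la/c\rceil})_\la$ is its own saturation.
\item If $\fa_\bullet\subset\fa'_\bullet$ have the same multiplicity, then they have the same saturation.
\end{enumerate}
\end{theorem}

For an ideal $\fa\subset R$, let $\ini(\fa)\subset S$ be the homogeneous ideal spanned by the lowest degree forms of the elements of $\fa$. It has the same colength as $\fa$, and $\ini(\fa)\ini(\fa')\subset\ini(\fa\fa')$. Since $R_j$ is a smooth subring, we have $\fm^d\cap R_j=\fm_j^d$, and the associated graded ring of $R_j$ is the subring $\Sym V_j$ of $S$. Hence
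\begin{equation}\label{eq:ini}
\ini(\fa\cap R_j)\subset\ini(\fa),
\end{equation}
where the left side is formed in $\Sym V_j$. Also, $\fa_\bullet\cap R_j$ is linearly bounded whenever $\fa_\bullet$ is.

\subsection{Geometric data}
Given a Hermitian inner product on $V$, let $P_j$ be the orthogonal projection onto $V_j$. We call the inner product \emph{geometric} if $\sum_jp_jP_j=\mathrm{Id}$. The next lemma is well known; see \cite{Kin94,Kly98}, and \cite{BCCT08} for the real case. We include a proof that allows real weights.

\begin{lemma}\label{lem:geom}
A stable datum admits a geometric inner product.
\end{lemma}

\begin{proof}
Fix an auxiliary inner product, and use it to take determinants. For a positive definite Hermitian form $H$ on $V$, set
\[
\Phi(H)=\sum_jp_j\log\det(H|_{V_j})-\log\det H.
\]
This function is invariant under scaling. Suppose $H$ is diagonal in an orthonormal frame $b=(b_1,\dots,b_n)$, with eigenvalues $\exp(t_1)\le\dots\le\exp(t_n)$. By the Cauchy--Binet formula,
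\[
\det(H|_{V_j})=\sum_{|I|=n_j}|c_{j,I}(b)|^2\exp\Big(\sum_{i\in I}t_i\Big),
\]
where the $c_{j,I}(b)$ are normalized Pl\"ucker coordinates of $V_j$.

Fix a frame $b^\circ$. Let $W_i$ be the span of its first $i$ vectors, and let $I_j$ be the set of $i$ for which $V_j\cap W_i\ne V_j\cap W_{i-1}$. An echelon basis of $V_j$ shows that $c_{j,I_j}(b^\circ)\ne0$. Thus there is a constant $C$ such that, for all $b$ near $b^\circ$,
\[
\Phi(H)+C\ge\sum_jp_j\sum_{i\in I_j}t_i-\sum_it_i=\sum_{i<n}(t_{i+1}-t_i)\Big(i-\sum_jp_j\dim(V_j\cap W_i)\Big).
\]
By stability, the right side is at least a positive multiple of $t_n-t_1$. The space of frames is compact, so $\Phi$ is proper and bounded below on $\{\det H=1\}$. It therefore has a minimum. Take a minimizer as the inner product. Differentiating $\Phi$ in the direction of a self-adjoint operator $A$ gives $\sum_jp_j\tr(P_jA)=\tr A$, which proves the lemma.
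\end{proof}

We will use the geometric Brascamp--Lieb inequality, due to Ball \cite{Bal89} in rank one and to Barthe \cite{Bar98} in general, together with a case of Valdimarsson's description of its extremizers \cite{Val08}.

\begin{theorem}\label{thm:geomBL}
Let $E_j$ be nonzero subspaces of a real Euclidean space $E$ whose orthogonal projections satisfy $\sum_jp_jQ_j=\mathrm{Id}$. For integrable functions $g_j\colon E_j\to\bR_{\geq 0}$,
\[
\int_E\prod_jg_j(Q_jz)^{p_j}\,dz\le\prod_j\Big(\int_{E_j}g_j\Big)^{p_j}.
\]
Suppose that the $E_j$ are proper, and that $\bigcap_jE_j'=0$ for every choice of $E_j'\in\{E_j,E_j^\perp\}$. If the two sides are equal and nonzero, then there are constants $c_j>0$, a vector $b\in E$, and a positive definite operator $A$ commuting with all $Q_j$ such that $g_j(z)=c_j\exp(-\langle Az,z\rangle+\langle b,z\rangle)$ for almost all $z\in E_j$.
\end{theorem}

\subsection{Graded linear series}\label{ss:series}
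Fix a Hermitian inner product on $V$, and give $V^*$ the dual one. Let $\bP$ be the space of lines in $V^*$ and $\mu$ its unitarily invariant probability measure. We represent points of $\bP$ by unit vectors. For $f\in S_d$, set $\|f\|=\max_{|z|=1}|f(z)|$.

For a graded subalgebra $L_\bullet\subset S$, define $u\colon\bP\to[-\infty,0]$ and the \emph{contact set} $K(L_\bullet)$ by
\[
u(z)=\sup\Big\{\frac1d\log\frac{|f(z)|^2}{\|f\|^2}\ \Big|\ d\ge1,\ 0\ne f\in L_d\Big\},\qquad K(L_\bullet)=\{u=0\}.
\]
The function $u$ is lower semicontinuous, so $K(L_\bullet)$ is a Borel set. The following statement combines known results, in the spirit of \cite{Ber09}.

\begin{proposition}\label{prop:contact}
Suppose that, for every large $d$, the space $L_d$ contains $fS_1$ for some nonzero $f\in S_{d-1}$. Then
\[
\lim_{d\to\infty}\frac{\dim L_d}{\dim S_d}=\mu(K(L_\bullet)).
\]
\end{proposition}

\begin{proof}
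Both sides are $1$ when $n=1$, so assume $n\ge2$. For large $d$, the series $L_d$ maps $\bP$ birationally onto its image. Hence the limit exists by \cite[Theorem 2.13]{LM09}, and it is the volume of $L_\bullet$ as a graded linear series of $\mathcal O_\bP(1)$.

Let $\omega$ be the Fubini--Study form, normalized so that $\omega^{n-1}=\mu$, and let $u^*\le0$ be the upper semicontinuous regularization of $u$. Hisamoto \cite{His13} proved that the volume of a birational graded linear series is the total mass of the non-pluripolar product $(\omega+dd^cu^*)^{n-1}$. Di Nezza and Trapani \cite{DNT21} proved that, for any $\omega$-plurisubharmonic function $\varphi\le 0$, the measures $(\omega+dd^c\varphi)^{n-1}$ and $\omega^{n-1}$ agree on $\{\varphi=0\}$. Since $K(L_\bullet)\subset\{u^*=0\}$, the limit is at least $\mu(K(L_\bullet))$.

For the opposite inequality, give $S_d$ the norm $\|\cdot\|_2$ of $L^2(\mu)$. The sum of the squared moduli of an orthonormal basis of $S_d$ is unitarily invariant, and so equals $\dim S_d$. Hence $\|f\|^2\le\dim S_d\cdot\|f\|_2^2$. If $(f_i)$ is an orthonormal basis of $L_d$, then
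\[
\sum_i|f_i(z)|^2=\sup_{0\ne f\in L_d}\frac{|f(z)|^2}{\|f\|_2^2}\le\dim S_d\cdot\exp(d\,u(z)).
\]
Integration gives $\dim L_d/\dim S_d\le\int\exp(d\,u)\,d\mu$, and the right side tends to $\mu(K(L_\bullet))$.
\end{proof}

\section{The contact function}\label{sec:contact}
In this section, $V$ carries a Hermitian inner product and $\fa_\bullet$ is a linearly bounded $\fm$-filtration. We set $\fb_\la=\ini(\fa_\la)$ and fix an integer $r$ with $\fm^r\subset\fa_1$. Linear boundedness means that
\[
T=\sup\{\la/d\mid d\ge1,\ \fb_\la\cap S_d\ne0\}
\]
is finite. Note that $\fa_\la\subset\fm^{\lceil\la/T\rceil}$ for all $\la$.

\subsection{Definition}
For $t>0$, the spaces $L^t_d=\fb_{td}\cap S_d$ form a graded subalgebra of $S$. Its contact set $K_t=K(L^t_\bullet)$ decreases with $t$ and is empty for $t>T$. Every unit vector $z$ is a point where some linear form $y$ attains its norm, and $y^r\in\fb_1$. Thus $K_t=\bP$ for $t\le1/r$.

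\begin{definition}
The \emph{contact function} of $\fa_\bullet$ is defined on unit vectors by
\[
h(z)=\sup\{t>0\mid z\in K_t\}\in[1/r,T].
\]
We extend it to $V^*$ by the rule $h(\zeta z)=|\zeta|^2h(z)$ for $\zeta\in\bC$.
\end{definition}

The supremum may be taken over rational $t$, so $h$ is a Borel function. On $\bP$ we have $\{h>t\}\subset K_t\subset\{h\ge t\}$.

\begin{example}
If $\fa_\la=\fm^{\lceil\la/c\rceil}$, then $L^t_\bullet=S$ for $t\le c$ and $T=c$. Hence $h(z)=c|z|^2$.
\end{example}

\subsection{An integral formula}

\begin{proposition}\label{prop:integral}
The essential supremum of $h$ on $\bP$ is $T$, and
\[
\e(\fa_\bullet)=\int_\bP h^{-n}\,d\mu=\pi^{-n}\int_{V^*}\exp(-h(z))\,dz.
\]
\end{proposition}

\begin{proof}
Let $0<t<T$, and choose $0\ne f\in\fb_\la\cap S_{d_0}$ with $\la>td_0$. For large $d$ and $a=\lceil td/\la\rceil$, we have $f^aS_{d-ad_0}\subset L^t_d$, and $d-ad_0$ grows linearly with $d$. Proposition \ref{prop:contact} therefore gives
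\begin{equation}\label{eq:law}
\lim_{d\to\infty}\frac{\dim L^t_d}{\dim S_d}=\mu(K_t),
\end{equation}
and shows that this number is positive. This proves the first assertion. For $t>T$, both sides of \eqref{eq:law} vanish.

Set $F(t)=\mu\{h<t\}$. By \eqref{eq:law} and monotonicity in $t$, if $F$ is continuous at $t>0$ and $t_d\to t$, then $\dim(S_d/L_d^{t_d})/\dim S_d\to F(t)$. Now
\[
\frac{n!}{\la^n}\,\ell(R/\fa_\la)=\frac{n!}{\la^n}+\int_0^\infty\frac{n!}{\la^{n-1}}\dim\big(S_{\lceil x\la\rceil}/(\fb_\la\cap S_{\lceil x\la\rceil})\big)\,dx.
\]
For $\la\ge1$, the integrand vanishes when $x>2r$ and is bounded independently of $\la$. It converges to $nx^{n-1}F(1/x)$ for almost all $x$. By dominated convergence and Fubini's theorem,
\[
\e(\fa_\bullet)=\int_0^\infty nx^{n-1}F(1/x)\,dx=\int_\bP h^{-n}\,d\mu.
\]
The remaining equality is integration in polar coordinates.
\end{proof}

\begin{remark}
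The distribution of $h$ records the relative position of $\fa_\bullet$ and $\fm^\bullet$. A formula for multiplicities in terms of the joint distribution of two arbitrary filtrations is proved in \cite[Section 4]{BLQ24}. The use of contact sets to realize the spectral measure of a filtration comes from \cite{RWN14,His16}. What we gain from it is the freedom to choose the metric.
\end{remark}

\section{Multiplicity and projections}\label{sec:proj}

\subsection{Comparison of contact functions}
Suppose that the inner product on $V$ is geometric, and restrict it to each $V_j$. Let $\pi_j\colon V^*\to V_j^*$ be the restriction map. We identify $V_j^*$ isometrically with $E_j=(\ker\pi_j)^\perp$. Then $\pi_j$ becomes the orthogonal projection onto $E_j$, which corresponds to $P_j$ under the antilinear isometry $V\simeq V^*$. In particular,
\begin{equation}\label{eq:parseval}
\sum_jp_j|\pi_jz|^2=|z|^2\quad\text{for all } z\in V^*.
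\end{equation}

\begin{proposition}\label{prop:super}
Let $\fa_\bullet$ be linearly bounded, and let $h$ and $h_j$ be the contact functions of $\fa_\bullet$ and $\fa_\bullet\cap R_j$. Then
\[
h(z)\ge\sum_jp_jh_j(\pi_jz)\quad\text{for all } z\in V^*.
\]
\end{proposition}

\begin{proof}
We may assume $|z|=1$. Put $z_j=\pi_jz$ and $\theta_j=p_j|z_j|^2$. In this proof, $j$ runs only through the indices with $z_j\ne0$. By \eqref{eq:parseval}, $\sum_j\theta_j=1$. Choose numbers $0<t_j<h_j(z_j/|z_j|)$ and $0<t<\sum_j\theta_jt_j$. It suffices to show that $z\in K_t$.

Fix $\epsilon>0$. By the definition of $h_j$ and \eqref{eq:ini}, there is a form $f_j\in\Sym V_j$ of some degree $d_j\ge1$ such that
\[
f_j\in\fb_{t_jd_j},\qquad\|f_j\|=1,\qquad|f_j(z_j)|\ge\exp(-\epsilon d_j)\,|z_j|^{d_j}.
\]
For a large integer $D$, set $a_j=\lceil D\theta_j/d_j\rceil$ and $f=\prod_jf_j^{a_j}$. The degree $d$ of $f$ is $D+O(1)$ as $D\to\infty$, while $\sum_ja_jd_jt_j\ge D\sum_j\theta_jt_j$. Hence $f\in L^t_d$ for large $D$.

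We next bound $\|f\|$. If $w$ is a unit vector, the weighted arithmetic--geometric mean inequality and \eqref{eq:parseval} give
\[
\prod_j\Big(\frac{|\pi_jw|^2}{|z_j|^2}\Big)^{\theta_j}\le\sum_jp_j|\pi_jw|^2\le1.
\]
Since $|\pi_jw|\le1$ and $a_jd_j\ge D\theta_j$, it follows that
\[
|f(w)|\le\prod_j|\pi_jw|^{D\theta_j}\le\prod_j|z_j|^{D\theta_j}.
\]
On the other hand, $a_jd_j\le D\theta_j+d_j$, and so
\[
|f(z)|\ge\exp(-\epsilon d)\prod_j|z_j|^{D\theta_j+d_j}\ge\exp(-\epsilon d)\,\|f\|\prod_j|z_j|^{d_j}.
\]
Let $u$ be the function attached to $L^t_\bullet$ in Section \ref{ss:series}. Letting $D\to\infty$, we obtain $u(z)\ge-2\epsilon$. As $\epsilon$ was arbitrary, $z\in K_t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:filt}}

\begin{proof}[Proof of Theorem \ref{thm:filt}]
There is nothing to prove if $\e(\fa_\bullet)=0$. By Theorem \ref{thm:BLQ}(1), we may thus assume that $\fa_\bullet$ is linearly bounded.

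Suppose first that the datum is stable, and choose a geometric inner product by Lemma \ref{lem:geom}. We compute
\begin{equation}\label{eq:chain}
\begin{aligned}
\e(\fa_\bullet)=\pi^{-n}\int_{V^*}\exp(-h)&\le\pi^{-n}\int_{V^*}\prod_j\exp(-h_j\circ\pi_j)^{p_j}\\
&\le\prod_j\Big(\pi^{-n_j}\int_{V_j^*}\exp(-h_j)\Big)^{p_j}=\prod_j\e(\fa_\bullet\cap R_j)^{p_j}.
\end{aligned}
\end{equation}
The equalities are Proposition \ref{prop:integral}, and the first inequality is Proposition \ref{prop:super}. The second is Theorem \ref{thm:geomBL} for the underlying real vector spaces, combined with $\sum_jp_jn_j=n$.

Now suppose that the datum is only semistable. Choose linear forms $y_0,\dots,y_n$ in the $x_i$, any $n$ of which are independent. For $0<\epsilon<1$, replace $p_j$ by $(1-\epsilon)p_j$, and add the subrings $\bC[[y_i]]$, each with weight $\epsilon n/(n+1)$. A proper subspace $W$ contains at most $\dim W$ of the $y_i$, so the new datum is stable. Therefore
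\[
\e(\fa_\bullet)\le\prod_j\e(\fa_\bullet\cap R_j)^{(1-\epsilon)p_j}\prod_{i=0}^n\e(\fa_\bullet\cap\bC[[y_i]])^{\epsilon n/(n+1)}.
\]
All of these multiplicities are finite and positive, and we conclude by letting $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eq}}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
If (2) holds, then both sides of \eqref{eq:filt} equal $c^{-n}$ by Theorem \ref{thm:BLQ}(2).

Assume (1), and keep the notation of \eqref{eq:chain}. We first observe that no complex subspace $0\ne E\subsetneq V^*$ is preserved by all the $\pi_j$. Indeed, taking the trace of $\sum_jp_j\pi_j=\mathrm{Id}$ on $E$ would give $\dim E=\sum_jp_j\dim(E\cap E_j)$, contrary to stability. Every complex line in an intersection $\bigcap_jE'_j$ with $E'_j\in\{E_j,E_j^\perp\}$ is preserved by all the $\pi_j$. Since $n\ge2$, these intersections are zero.

Both inequalities in \eqref{eq:chain} are equalities. By Theorem \ref{thm:geomBL}, each $h_j$ agrees almost everywhere on $E_j$ with $\langle Az,z\rangle$ plus an affine function, where $A$ is a real positive definite operator commuting with all the $\pi_j$. As $h_j(\zeta z)=|\zeta|^2h_j(z)$, the affine function is zero, and we may replace $A$ by its average under conjugation by the unit complex numbers. Then $A$ is complex linear and its eigenspaces are preserved by the $\pi_j$. Hence $A=c\cdot\mathrm{Id}$ for some $c>0$.

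Thus $h_j=c|z|^2$ almost everywhere. Equality in the first inequality of \eqref{eq:chain}, together with \eqref{eq:parseval}, gives $h=c|z|^2$ almost everywhere. By Proposition \ref{prop:integral}, we have $T=c$ and $\e(\fa_\bullet)=c^{-n}$. So $\fa_\bullet$ is contained in $(\fm^{\lceil\la/c\rceil})_\la$ and has the same multiplicity. By Theorem \ref{thm:BLQ}, the latter filtration is its saturation. The same argument applies to each $\fa_\bullet\cap R_j$.
\end{proof}

\section{Applications}\label{sec:app}
We now prove the remaining statements of the introduction.

\subsection{Contractions of powers of an ideal}
In Theorem \ref{thm:ideals}, the number $\sum_jp_jn_j$ may exceed $n$. We will reduce to the semistable case by shrinking the subrings. The next proposition shows that nothing is lost in doing so.

\begin{proposition}\label{prop:shrink}
If $\fa$ is an $\fm$-primary ideal and $R'\subset R$ is a smooth subring, then $\e(\fa^\bullet\cap R')\le\e(\fa)$.
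\end{proposition}

\begin{proof}
Put $r=\dim R'$ and $N=\e(\fa)$. Choose a reduction $\fq=(g_1,\dots,g_n)$ of $\fa$. Then $R$ is free of rank $N$ over $A=\bC[[g_1,\dots,g_n]]$. Let $v_1,\dots,v_k$ be the extensions to $\mathrm{Frac}(R)$ of the $\fm_A$-adic valuation $\ord$ of $A$, and set $\bar v=\min_iv_i$. If $Y^N+\sum_la_lY^{N-l}$ is the characteristic polynomial over $A$ of a nonzero element $f\in R$, then
\begin{equation}\label{eq:char}
\ord(a_l)\ge l\,\bar v(f)\quad\text{and}\quad f^N+\sum_la_lf^{N-l}=0.
\end{equation}

Let $G=\gr_{\bar v}R$. It contains the polynomial ring $\gr A=\bC[X]$ in $n$ variables and the ring $G'=\gr_{\bar v}R'$. Let $G_i$ and $G_i'$ be the images of $G$ and $G'$ in $\gr_{v_i}R$. They are graded domains, and $G_i$ is an integral extension of $\bC[X]$ by \eqref{eq:char}. The part of $G'$ of degree less than $\la$ has dimension $O(\la^r)$, so $G'_i$ has transcendence degree at most $r$.

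We claim that, for a general $r$-dimensional linear subspace $\Lambda\subset\Spec\bC[X]$ with ideal $I_\Lambda$, each $G_i$ has a prime ideal $\fp_i\supset I_\Lambda$ with $\fp_i\cap G'_i=0$. To see this, choose a transcendence basis $\phi_1,\dots,\phi_m$ of $G_i'$ consisting of homogeneous elements of positive degree, and let $Z=\Spec\bC[X,\phi_1,\dots,\phi_m]$. At a general point $z\in Z$, the finite map $Z\to\Spec\bC[X]$ is \'etale, which identifies $T_zZ$ with $\bC^n$, and $d\phi\colon\bC^n\to\bC^m$ is surjective. If $m>0$, then $d\phi$ sends the radial vector $X(z)$ to $(\deg\phi_l\cdot\phi_l(z))_l\ne0$. Since $m\le r$, there is an $r$-dimensional subspace $\Lambda\ni X(z)$ on which $d\phi$ is surjective. Such pairs $(z,\Lambda)$ form a nonempty open subset of an irreducible incidence variety, which dominates the Grassmannian. Hence, for general $\Lambda$, the $\phi_l$ are algebraically independent on some component of the preimage of $\Lambda$ in $Z$. Take for $\fp_i$ a prime of $G_i$ lying over this component. Then $\fp_i\cap\bC[\phi_1,\dots,\phi_m]=0$. As the domain $G'_i$ is algebraic over $\bC[\phi_1,\dots,\phi_m]$, the claim follows.

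Fix such a $\Lambda$, and let $J\subset A$ be generated by the corresponding $n-r$ linear forms in the $g_i$. Let $\la$ be a positive integer and $0\neq f\in R'\cap(\fm_A^\la+J)R$. Suppose that $\bar v(f)<\la$. We have $a_l\in\fm_A^{l\la}+J$, so the component of $a_l$ of degree $l\,\bar v(f)$ lies in $I_\Lambda$. By \eqref{eq:char}, the initial form $\bar f\in G'$ satisfies $\bar f^N\in I_\Lambda G$. Its image in $G_i$ then lies in $\fp_i\cap G'_i=0$. This says that $v_i(f)>\bar v(f)$ for every $i$, which is absurd.

Therefore $\bar v(f)\ge\la$. By \eqref{eq:char}, $f$ is integral over $\fq^\la$, and for $\la\geq n$ the Brian\c{c}on--Skoda theorem \cite{LS81} gives $f\in\fq^{\la-n+1}\subset\fa^{\la-n+1}$. We conclude that
\[
\ell\big(R'/(\fa^{\la-n+1}\cap R')\big)\le\ell\big(R/(\fm_A^\la+J)R\big)=N\binom{\la+r-1}{r}.
\]
Dividing by $\la^r/r!$ and letting $\la\to\infty$ completes the proof.
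\end{proof}

\subsection{Sums of ideals}

\begin{lemma}\label{lem:refine}
If \eqref{eq:BL} holds, then there are finitely many nonzero subspaces $V_{jk}\subset V_j$ and weights $p_{jk}>0$ such that $\sum_kp_{jk}\le p_j$ for each $j$ and $(V_{jk},p_{jk})$ is semistable.
\end{lemma}

\begin{proof}
Let $\Delta(W)\ge0$ be the right side of \eqref{eq:BL} minus the left side. Then
\[
\Delta(W)=\Delta(0)+\dim W-\sum_jp_j\dim(V_j\cap W).
\]
This function takes finitely many values and satisfies $\Delta(W\cap W')+\Delta(W+W')\le\Delta(W)+\Delta(W')$. Since $\Delta(V)=0$, there is a smallest subspace $W_0$ with $\Delta(W_0)=0$. We argue by induction on the pair $(\dim W_0,\sum_jn_j)$, ordered lexicographically. If $W_0=0$, the datum is semistable.

Otherwise, the displayed formula shows that $V_j\cap W_0\ne0$ for some $j$. Choose a hyperplane $H\subset V_j$ not containing $V_j\cap W_0$. Transferring weight $\tau$ from $V_j$ to $H$ lowers $\Delta(W)$ by $\tau$ if $V_j\cap W\subset H$, and leaves it unchanged otherwise. The subspaces $W$ of the first kind do not contain $W_0$, so the minimum $\tau_0$ of $\Delta$ on them is positive. Take $\tau=\min\{p_j,\tau_0\}$, and discard any subspace that is zero or has weight zero. The new datum satisfies \eqref{eq:BL}, and $\Delta(W_0)$ is still zero. If $\tau=\tau_0$, then $\dim W_0$ has dropped. If $\tau=p_j$, then $\sum_jn_j$ has dropped. In both cases the induction applies.
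\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideals}]
Assume \eqref{eq:BL}. Taking $W=\sum_jV_j$ shows that $\sum_jV_j=V$, so $\fa=\sum_j\fa_jR$ is $\fm$-primary. Take $(V_{jk},p_{jk})$ as in Lemma \ref{lem:refine}, and choose smooth subrings $R_{jk}\subset R_j$ with cotangent spaces $V_{jk}$. Then
\[
\e(\fa)\le\prod_{j,k}\e(\fa^\bullet\cap R_{jk})^{p_{jk}}\le\prod_{j,k}\e(\fa_j^\bullet\cap R_{jk})^{p_{jk}}\le\prod_j\e(\fa_j)^{p_j}.
\]
The first inequality is Theorem \ref{thm:filt}, and the second holds because $\fa_j\subset\fa$. The third follows from Proposition \ref{prop:shrink}, applied in $R_j$, and from $\e(\fa_j)\ge1$.

Conversely, assume \eqref{eq:ideals} and fix $W\subset V$. Let $\fc\subset\fm$ be the preimage of $W$, and let $\fa_j\subset\fm_j$ be the preimage of $V_j\cap W$. In suitable coordinates $\fc=(x_1,\dots,x_w)+\fm^2$, where $w=\dim W$, so $\e(\fc)=2^{\dim(V/W)}$. Likewise, $\e(\fa_j)=2^{\dim((V_j+W)/W)}$. Since $\sum_j\fa_jR\subset\fc$, the inequality \eqref{eq:ideals} implies $\e(\fc)\le\prod_j\e(\fa_j)^{p_j}$, which is \eqref{eq:BL}.
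\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LW}]
Given $W$, choose $B\subset\{1,\dots,n\}$ such that $(x_i)_{i\in B}$ maps to a basis of $V/W$. Then $\dim((V_j+W)/W)\ge|I_j\cap B|$ and $\sum_jp_j|I_j\cap B|\ge|B|$. Thus \eqref{eq:BL} holds, and Theorem \ref{thm:ideals} applies.
\end{proof}

\begin{example}\label{ex:five}
In $\bC[[x,y,z,u,w]]$, consider the subrings
\[
\bC[[x,y,u]],\qquad\bC[[y,z,w]],\qquad\bC[[x,z,u+w]],\qquad\bC[[u-w]],
\]
each with weight $1/2$. The standard inner product is geometric. Taking the trace of $\sum_jp_jP_j=\mathrm{Id}$ against the projection onto $W$ shows that the datum is semistable. Hence
\[
\e(\fa_1R+\fa_2R+\fa_3R+\fa_4R)^2\le\e(\fa_1)\e(\fa_2)\e(\fa_3)\e(\fa_4),
\]
and this remains true after adding terms of higher order to the generators of the subrings. For any monomial order, three of the forms $u$, $w$, $u+w$, $u-w$ have the same initial monomial. That variable then has total weight $3/2$, so the degenerate datum is not semistable.
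\end{example}

\subsection{Volumes of valuations}

\begin{proof}[Proof of Corollary \ref{cor:val}]
The valuation ideals of $v|_{R_j}$ are the contractions of those of $v$, so sufficiency follows from Theorem \ref{thm:filt}.

For necessity, the valuations $c\cdot\ord_\fm$ with $c>0$ show that $\sum_jp_jn_j=n$. Fix $W\subset V$, and put $w=\dim W$ and $w_j=\dim(V_j\cap W)$. After a linear change of coordinates, $W$ is spanned by $x_1,\dots,x_w$. Let $v$ be the monomial valuation with weight $3$ on these variables and weight $2$ on the others. Then $\vol(v)=2^{-n}(2/3)^w$.

Choose parameters of $R_j$ such that the linear parts of the first $w_j$ span $V_j\cap W$. Because $v\ge4$ on $\fm^2$, the first $w_j$ parameters have value $3$, the others have value $2$, and their initial forms with respect to $v$ are independent linear forms. Thus $v|_{R_j}$ is monomial, of volume $2^{-n_j}(2/3)^{w_j}$. The assumed inequality now gives $\sum_jp_jw_j\le w$, which is \eqref{eq:ss}.
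\end{proof}

\end{document}
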